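# A short proof of the maximum likelihood theorems for multiscale diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papavasiliou, Pavliotis and Stuart studied the likelihood of a coarse-grained diffusion evaluated on fast/slow data. They showed that it has the correct limit under averaging, that it has an explicit bias under homogenization, and that subsampling removes the bias. We give a shorter proof. The continuous-time results follow from one stationarity identity. The subsampling result follows, with an error bound, from one summation by parts and the decay of variance.

## 1. Previous results and what is new

Pavliotis and Stuart [2] found the bias, and its removal by subsampling, for motion in a two-scale potential. The general theorem is due to Papavasiliou, Pavliotis and Stuart [1]. Its precise form consists of Theorems 3.10, 3.12, 3.13, 4.1 and 4.5 of the arXiv text, whose numbering we use. The sampling step there is $\delta=\epsilon^\zeta$ with $0<\zeta<1$.

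The journal version of [1] was revised. The survey [3] reports it on tori, with a modified averaging statement and with consistency for $0<\zeta<2$. We therefore claim no priority for that range. We know the revision only through [3], and our detailed comparisons are with the arXiv text.

Later work changes the estimator [4] or the scaling regime [5]. Related long-time results include an ergodic theorem in dimension one [6] and a uniform-in-time diffusion approximation under uniform moment bounds [7]. We know of no later simplification of the general proof, and we use no result from [1]–[7].

**What is new is the proof.**

| Step | In [1] | Here |
|---|---|---|
| Continuous data | Separate proofs for averaging and homogenization, with a Poisson equation and an Itô expansion for each drift term | One identity, $\mu^\epsilon(L\Gamma)=0$ |
| Subsampled data | Homogenization of each increment through a local averaging lemma | Summation by parts, with no local averaging |
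| Ergodic theorem uniform in $\epsilon$ | A Poisson equation for the full generator, Itô's formula and energy estimates | Differentiation of a variance |

These three steps are Sections 3 and 4. They also give the error bound (3) below, and they do not need Assumption A.1 of [1].

Two points in [1] require repair.

* Theorem 4.1 is stated for the limiting initial law $\mu$, but its ergodic estimate is derived for the stationary law $\mu^\epsilon$. Weak convergence does not justify the change, because the integrand depends on $\epsilon$. Section 5 supplies the missing step.
* Theorem 3.12 asserts consistency for every fixed $\epsilon$. This is false (Section 7). We prove asymptotic consistency as $\epsilon\to0$, which is what the main Theorem 1.1 of [1] announces.

## 2. Setting and theorem

Let $Z=(x,y)\in\mathcal X\times\mathcal Y$, where each factor is a Euclidean space or a torus. On a torus, increments of $x$ are those of its lift. With independent Brownian motions $U,V$, let

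$$
\begin{aligned}
dx&=(\epsilon^{-1}f_0+f_1)\,dt+\alpha_0\,dU+\alpha_1\,dV,\\
dy&=(\epsilon^{-2}g_0+\epsilon^{-1}g_1)\,dt+\epsilon^{-1}\beta\,dV .
\end{aligned}
$$

The *averaging problem* is the case $f_0=g_1=0$; its small parameter in [1] is our $\epsilon^2$. The semigroup of $Z$ is $P_t$, and its generator is $L=\epsilon^{-2}L_0+\epsilon^{-1}L_1+L_2$, where

$$
\begin{aligned}
L_0&=g_0\cdot\nabla_y+\tfrac12\beta\beta^T:\nabla_y^2,\\
L_1&=f_0\cdot\nabla_x+g_1\cdot\nabla_y+\alpha_1\beta^T:\nabla_x\nabla_y,\\
L_2&=f_1\cdot\nabla_x+\tfrac12A:\nabla_x^2,\qquad A=\alpha_0\alpha_0^T+\alpha_1\alpha_1^T .
\end{aligned}
$$

Write $C_b^j$ for the functions with bounded continuous derivatives of orders $0,\dots,j$, and $\nu(u)=\int u\,d\nu$. Throughout, $\epsilon$ is sufficiently small, and constants $C$ do not depend on $\epsilon$, $\delta$ or time.

The following hypotheses are taken from Assumptions 2.1, 2.4, 3.1, 3.7 and 3.8 of [1].

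**(A1)** The coefficients are in $C_b^\infty$. For each $x$, $L_0$ has a unique invariant density $\rho(y;x)$, which is smooth in $(x,y)$. Write $\bar u=\int u\rho\,dy$. If $v\in C_b^\infty$ and $\bar v=0$, then the problem $-L_0u=v$, $\bar u=0$ has a unique solution $u\in C_b^\infty$. Finally, $\bar f_0=0$.

Let $\Phi$ be this solution for $v=f_0$, and put

$$
b=f_1+L_1\Phi,\qquad F=\bar b,\qquad
a=\overline{\alpha_0\alpha_0^T+(\alpha_1+\nabla_y\Phi\,\beta)(\alpha_1+\nabla_y\Phi\,\beta)^T}.
$$

The coarse-grained diffusion $X$ has generator $\bar L=F\cdot\nabla+\frac12a:\nabla^2$.

**(A2)** The matrix $a$ is uniformly positive definite, and $X$ is ergodic with smooth invariant density $\pi$.

**(A3)** $Z$ is ergodic, and its invariant law $\mu^\epsilon$ has a smooth density. As $\epsilon\to0$, $\mu^\epsilon$ converges weakly to $\mu=\pi\rho\,dx\,dy$. The Poincaré inequality $\operatorname{Var}_{\mu^\epsilon}u\le C\mu^\epsilon(|\nabla u|^2)$ holds.

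**(A4)** The diffusion matrix $\Sigma$ of $Z$ satisfies $\Sigma\ge C^{-1}I$.

The statistical model has diffusion matrix $a$ and drift $F_\theta$, $\theta\in\Theta\subset\mathbb R^k$, with $F_{\theta_0}=F$. We take $F_\theta\in C_b^2$ for each $\theta$, with no uniformity in $\theta$. This regularity is implicit in [1], where Itô's formula is applied to expressions containing $F_\theta$ and the resulting terms are treated as bounded. Put

$$
|p|_a^2=p\cdot a^{-1}p,\qquad h_\theta=a^{-1}F_\theta,\qquad c_\theta=\tfrac12|F_\theta|_a^2 .
$$

Elliptic regularity, recalled in Section 5, gives $a\in C_b^\infty$. Hence $h_\theta,c_\theta\in C_b^2$. We drop the index $\theta$ when it is fixed.

The normalized continuous and subsampled log-likelihoods are

$$
\ell_T(\theta)=\frac1T\int_0^T\big(h(x_t)\cdot dx_t-c(x_t)\,dt\big),
$$

$$
\ell_{N,\delta}(\theta)=\frac1{N\delta}\sum_{n=0}^{N-1}\big(h(x_{n\delta})\cdot(x_{(n+1)\delta}-x_{n\delta})-c(x_{n\delta})\,\delta\big).
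$$

The correct limit and the bias are

$$
\ell(\theta)=\pi(h\cdot F-c)=\tfrac12\pi(|F|_a^2)-\tfrac12\pi(|F_\theta-F|_a^2),\tag{1}
$$

$$
E_\infty(\theta)=\mu\big(L_1(h\cdot\Phi)-h\cdot L_1\Phi\big).\tag{2}
$$

The statements about maximizers also use Assumptions 3.5 and 4.4 of [1], which are as follows.

**(B)** $\Theta$ is compact, and $\inf_{|\theta-\theta_0|\ge r}\pi(|F_\theta-F|_a^2)>0$ for every $r>0$. For some $s>0$ and $\hat F\in L^2(\pi)$, we have $|F_\theta-F_{\theta'}|_a\le|\theta-\theta'|^s\hat F$.

**(C)** We have $h_\theta=\nabla S_\theta$ for some function $S_\theta$, and $G_\theta=a:\nabla^2S_\theta$ satisfies $|G_\theta-G_{\theta'}|\le|\theta-\theta'|^s\hat F$.

Since $\Theta$ is bounded, there is no loss in using the same $s\le1$ and the same $\hat F$ in both. Under (C), the subsampled estimator of [1] maximizes

$$
\tilde\ell_{N,\delta}(\theta)=-\frac1N\sum_{n=0}^{N-1}\big(c_\theta+\tfrac12G_\theta\big)(x_{n\delta}).
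$$

**Theorem.** *Assume (A1)–(A4).*

**(a) Continuous data** ([1, Theorems 3.10, 3.13]). *For every $\theta$ and every initial point, in $L^2$,*
$$\lim_{\epsilon\to0}\lim_{T\to\infty}\ell_T(\theta)=\ell(\theta)+E_\infty(\theta).$$
*In the averaging problem $E_\infty=0$. With data $X$ in place of $x$, the limit as $T\to\infty$ is $\ell(\theta)$.*

**(b) Subsampled data** ([1, Theorem 4.1]). *Let $Z_0\sim\mu$, $\epsilon^2\le\delta\le1$ and $T=N\delta\ge1$. Then*
$$\|\ell_{N,\delta}(\theta)-\ell(\theta)\|_2\le C_\theta\Big(\sqrt\delta+\frac{\epsilon}{\sqrt\delta}+\frac1{\sqrt T}\Big).\tag{3}$$
*The error tends to zero whenever $\delta\to0$, $\delta/\epsilon^2\to\infty$ and $T\to\infty$. This includes $\delta=\epsilon^\zeta$, $N=\lfloor\epsilon^{-\gamma}\rfloor$ with $0<\zeta<2$ and $\gamma>\zeta$.*

**(c) Subsampled estimator** ([1, Theorem 4.5]). *Assume also (B) and (C). In the limit described in (b), maximizers of $\tilde\ell_{N,\delta}$ converge to $\theta_0$ in probability.*

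**(d) Averaging estimator** ([1, Theorem 3.12], corrected). *Assume also (B). In the averaging problem, for any initial law with a density, maximizers $\hat\theta_T$ of $\ell_T$ satisfy*
$$\lim_{\epsilon\to0}\limsup_{T\to\infty}\mathbb P(|\hat\theta_T-\theta_0|\ge r)=0\qquad\text{for every }r>0.$$

## 3. Continuous data: proof of (a)

Fix $\epsilon$. By Itô's isometry, the martingale part of $\ell_T$ is $O(T^{-1/2})$ in $L^2$. The rest is the time average of a bounded function. The ergodic theorem and bounded convergence therefore give

$$
\ell_T\to\mu^\epsilon\big(\epsilon^{-1}h\cdot f_0+h\cdot f_1-c\big)\quad\text{in }L^2 .\tag{4}
$$

This holds from every initial point, since by ellipticity $Z_1$ has a density and the density of $\mu^\epsilon$ is positive. The same argument for $X$ gives the limit $\pi(h\cdot F-c)=\ell$.

The function $\Gamma=h\cdot\Phi$ is in $C_b^2$, and $L_0\Gamma=-h\cdot f_0$. By stationarity,

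$$
0=\epsilon\,\mu^\epsilon(L\Gamma)=\mu^\epsilon\big(-\epsilon^{-1}h\cdot f_0+L_1\Gamma+\epsilon L_2\Gamma\big).
$$

Add this to the limit in (4). The singular term cancels, and weak convergence gives

$$
\mu^\epsilon(h\cdot f_1+L_1\Gamma-c)+O(\epsilon)\ \longrightarrow\ \mu(h\cdot b-c)+E_\infty=\ell+E_\infty .
$$

In the averaging problem $\Phi=0$, so $E_\infty=0$. ∎

## 4. Subsampled data: proof of (b)

### Summation by parts

We use the classical corrected variable $\xi=x+\epsilon\Phi(Z)$ [8]. Since $L_0\Phi=-f_0$, Itô's formula gives

$$
d\xi=(b+\epsilon L_2\Phi)(Z)\,dt+dM,
$$

where $M$ is a Brownian integral whose integrand is bounded uniformly in $\epsilon$. As $|x-\xi|\le C\epsilon\le C\sqrt\delta$, it follows that

$$
\|x_t-x_{t'}\|_2\le C\sqrt\delta\qquad\text{for }|t-t'|\le\delta.\tag{5}
$$

Write $h_n=h(x_{n\delta})$, $\Phi_n=\Phi(Z_{n\delta})$ and $[t]=\delta\lfloor t/\delta\rfloor$. Substitute $x=\xi-\epsilon\Phi$ and sum by parts:

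$$
\begin{aligned}
\sum_{n<N}h_n\cdot(x_{(n+1)\delta}-x_{n\delta})
={}&\int_0^Th(x_{[t]})\cdot d\xi_t
+\epsilon\sum_{n<N}(h_{n+1}-h_n)\cdot\Phi_{n+1}\\
&-\epsilon\,(h_N\cdot\Phi_N-h_0\cdot\Phi_0).
\end{aligned}
$$

Divide by $T=N\delta$ and take $L^2$ norms. The sum on the right contributes $O(\epsilon/\sqrt\delta)$ by (5). The boundary term and the $dM$ integral contribute $O(T^{-1/2})$, and $\epsilon L_2\Phi$ contributes $O(\epsilon)$. In the remaining $dt$ integrals, replacing $x_{[t]}$ by $x_t$ in $h$ and $c$ costs $O(\sqrt\delta)$. Hence

$$
\Big\|\ell_{N,\delta}-\frac1T\int_0^T(h\cdot b-c)(Z_t)\,dt\Big\|_2\le C\Big(\sqrt\delta+\frac\epsilon{\sqrt\delta}+\frac1{\sqrt T}\Big).\tag{6}
$$

Since $\mu(h\cdot b-c)=\ell$, it remains to prove an ergodic theorem that is uniform in $\epsilon$.

### Decay of variance

Call a family of probability measures $\nu=\nu^\epsilon$ *nearly invariant* if, for all $u\in C_b^2$,

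$$
|\nu(Lu)|\le C\epsilon\,\nu(|u|),\qquad \operatorname{Var}_\nu u\le C\nu(|\nabla u|^2).\tag{7}
$$

Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. The next lemma is the usual passage from a Poincaré inequality to variance decay [9, §4.2], with an error term.

**Lemma 1.** *Let $\nu$ be nearly invariant, and let the law of $Z_0$ be at most $2\nu$. For Borel $g$ and bounded Borel $\varphi$,*

$$
\mathbb E|g(Z_t)|\le C\|g\|_\nu,\qquad
\Big\|\frac1T\int_0^T\varphi(Z_t)\,dt-\nu(\varphi)\Big\|_2^2\le C\|\varphi\|_\infty^2\Big(\epsilon+\frac1T\Big).
$$

*Proof.* First let $\varphi\in C_b^\infty$, so that $P_t\varphi$ solves the backward equation with bounded derivatives on bounded time intervals. Put $m_t=\nu(P_t\varphi)$ and $w=P_t\varphi-m_t$. By (7) and (A4), for some $\lambda>0$ and all small $\epsilon$,

$$
\frac d{dt}\nu(w^2)=2\nu(wLw)=\nu\big(L(w^2)\big)-\nu(\nabla w\cdot\Sigma\nabla w)\le-2\lambda\,\nu(w^2).
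$$

Also $|\dot m_t|=|\nu(Lw)|\le C\epsilon\|w\|_\nu$. Integrating both inequalities gives

$$
\|P_t\varphi-\nu(\varphi)\|_\nu\le(e^{-\lambda t}+C\epsilon)\|\varphi\|_\nu .\tag{8}
$$

Approximation in $L^2(\nu+\nu P_t)$ extends (8) to bounded Borel $\varphi$. Taking $\varphi=|g|\wedge n$ and letting $n\to\infty$ proves the first claim.

Now let $\psi=\varphi-\nu(\varphi)$. The Markov property, the first claim and (8) give

$$
|\mathbb E\,\psi(Z_t)\psi(Z_{t+r})|\le C\|\psi\|_\infty\|P_r\psi\|_\nu\le C\|\varphi\|_\infty^2(e^{-\lambda r}+\epsilon).
$$

Integrating over both times proves the second claim. ∎

The law $\mu^\epsilon$ is nearly invariant by (A3). So for a stationary start, (6), Lemma 1 and weak convergence already prove $\ell_{N,\delta}\to\ell$. For the start $\mu$ we use the following lemma, proved in the next section.

**Lemma 2.** *There is a nearly invariant $\nu$ with $|d\nu/d\mu-1|\le C\epsilon$.*

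Apply Lemma 1 with this $\nu$ and $\varphi=h\cdot b-c$. Then $\nu(\varphi)=\ell+O(\epsilon)$, so the time average in (6) is within $C(\sqrt\epsilon+T^{-1/2})$ of $\ell$ in $L^2$. Since $2\sqrt\epsilon\le\sqrt\delta+\epsilon/\sqrt\delta$, this proves (3). ∎

## 5. The initial law $\mu$: proof of Lemma 2

We truncate the usual two-scale expansion of the stationary Fokker–Planck equation.

**Preliminaries.** Hypothesis (A1) forces $\mathcal Y$ to be a torus. To see this, choose $0\le\chi\in C_c^\infty(\mathcal X\times\mathcal Y)$ with $\bar\chi(x_*)>0$ at some point $x_*$. By (A1) there is a bounded $u$ with $L_0u=\bar\chi-\chi$. Dynkin's formula for the fast process frozen at $x_*$ gives

$$2\|u\|_\infty\ge t\bar\chi(x_*)-\mathbb E_y\int_0^t\chi(x_*,y_r)\,dr .$$

If $\mathcal Y$ were Euclidean, the last term would vanish as $|y|\to\infty$, because the coefficients are bounded. This is impossible for large $t$.

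We need two textbook facts about a uniformly elliptic diffusion generator $\mathcal A$ with $C_b^\infty$ coefficients. Their constants depend only on $j$, the dimension, the ellipticity constant and the coefficient bounds.

* **(E1)** A smooth probability density $p$ with $\mathcal A^*p=0$ is positive and satisfies $|\nabla^jp|\le C_jp$ for every $j$. This is Harnack's inequality together with interior regularity [10, Theorems 8.20 and 8.10].
* **(E2)** On a torus, $\mathcal A^*:H^{j+2}\to H^j$ is invertible between the subspaces of functions with integral zero, and its inverse has norm at most $C_j$. This is the Fredholm alternative [8, Chapter 3]. The bound is uniform by Arzelà–Ascoli and continuity of inversion.

By (A4) at any one value of $\epsilon$, both facts apply to $L_0$, uniformly in $x$. Let $R=(L_0^*)^{-1}$ be the inverse in (E2). The formula $\partial_xR=-R(\partial_xL_0^*)R$ and Sobolev embedding show that $R$ preserves the $C_b^\infty$ functions with zero $y$-integral.

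Thus $\rho=(1-RL_0^*1)/|\mathcal Y|$ is in $C_b^\infty$, and it is bounded away from zero by (E1). Consequently $F,a\in C_b^\infty$, and (E1) applies to $\pi$. It follows that the class $\mathcal D=\pi\cdot C_b^\infty(\mathcal X\times\mathcal Y)$ is preserved by differentiation, and hence by $L_1^*$ and $L_2^*$. As $\pi$ depends only on $x$, the operator $R$ maps elements of $\mathcal D$ with zero $y$-integral into $\mathcal D$.

We also record the standard form of $\bar L$. Put $Q=\Phi f_0^T+\nabla_y\Phi\,\beta\alpha_1^T$. For any vector field $h(x)$, the product rule gives

$$
L_1(h\cdot\Phi)=h\cdot L_1\Phi+\nabla h:Q.\tag{9}
$$

Expanding $\overline{L_0(\Phi\Phi^T)}=0$ gives $a=\overline{A+Q+Q^T}$. Therefore, for $u=u(x)$,

$$
\overline{L_1(\nabla u\cdot\Phi)+L_2u}=\bar Lu.\tag{10}
$$

**Construction.** Define elements of $\mathcal D$ by

$$
q_0=\pi\rho,\qquad q_1=-RL_1^*q_0,\qquad q_2=-R(L_1^*q_1+L_2^*q_0).
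$$

We must check that the arguments of $R$ have zero $y$-integral. Test them against $u\in C_c^\infty(\mathcal X)$. The first gives $\mu(f_0\cdot\nabla u)=0$. For the second, use $L_1u=-L_0(\nabla u\cdot\Phi)$, then $L_0^*q_1=-L_1^*q_0$, and then (10):

$$
\int(q_1L_1u+q_0L_2u)=\mu\big(L_1(\nabla u\cdot\Phi)+L_2u\big)=\pi(\bar Lu)=0 .
$$

The function $q=q_0+\epsilon q_1+\epsilon^2q_2$ has integral one and satisfies $|q/q_0-1|\le C\epsilon$. So it is the density of a probability measure $\nu$ with $\mu/2\le\nu\le2\mu$. By construction,

$$
|L^*q|=|\epsilon(L_1^*q_2+L_2^*q_1)+\epsilon^2L_2^*q_2|\le C\epsilon q .
$$

All derivatives of $q$ are integrable, so integration by parts gives the first inequality in (7).

For $u\in C_b^2$, the Poincaré inequality in (A3) passes to the weak limit $\mu$. Hence

$$\operatorname{Var}_\nu u\le2\operatorname{Var}_\mu u\le C\mu(|\nabla u|^2)\le2C\nu(|\nabla u|^2),$$

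which is the second inequality in (7). ∎

## 6. The maximizers: proofs of (c) and (d)

Both parts use Wald's covering argument [11]. It works equally for the single limit in (c) and the iterated limit in (d).

**Lemma 3.** *Assume (B). Let random functions $J$ satisfy $J(\theta)\to\ell(\theta)$ in probability for each $\theta$, and suppose that*

$$
J(\theta')\le J(\theta)+C_\theta|\theta'-\theta|^sH+e\qquad\text{for all }\theta,\theta',\tag{11}
$$

*where $H\ge0$ is asymptotically bounded in probability and $e\to0$ in probability. Then maximizers of $J$ converge to $\theta_0$ in probability.*

*Proof.* Fix $r,D>0$. By (1) and (B), there is $\kappa>0$ such that $\ell\le\ell(\theta_0)-5\kappa$ on the compact set $K=\{\theta\in\Theta:|\theta-\theta_0|\ge r\}$. Cover $K$ by finitely many balls with centres $\theta_i\in K$ and radii $r_i$ satisfying $C_{\theta_i}r_i^sD\le\kappa$.

Suppose that $H\le D$, $e\le\kappa$, and $|J-\ell|\le\kappa$ at $\theta_0$ and at every $\theta_i$. Then $\sup_KJ\le\ell(\theta_0)-2\kappa<J(\theta_0)$. So the probability of a maximizer in $K$ is asymptotically at most $\limsup\mathbb P(H>D)$. Let $D\to\infty$. ∎

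Convexity of $|\cdot|_a^2$, boundedness of $F_\theta$ and (B) give

$$
-c_{\theta'}\le-c_\theta+C_\theta|\theta'-\theta|^s\hat F.\tag{12}
$$

**Proof of (c).** The function $c+\frac12G$ is bounded and Lipschitz. By (5) and Lemmas 1 and 2, $\tilde\ell_{N,\delta}\to-\pi(c+\frac12G)$ in $L^2$. This limit equals $\ell$, because

$$\pi(h\cdot F+\tfrac12G)=\pi(\bar LS)=0.$$

On Euclidean $\mathcal X$, the last equality follows by multiplying $S$ by cutoffs $\chi(x/n)$. Dominated convergence applies because $\nabla S$ and $\nabla^2S$ are bounded.

By (12) and (C), inequality (11) holds with $e=0$ and $H=N^{-1}\sum_{n<N}\hat F(x_{n\delta})$. Lemma 1 gives $\mathbb EH\le C$, so Lemma 3 applies. ∎

**Proof of (d).** Pointwise convergence is part (a). Let $M_t(\theta)=\int_0^th_\theta\cdot(\alpha_0dU+\alpha_1dV)$. By (B) and (12), inequality (11) holds for $J=\ell_T$ with

$$
H=\frac1T\int_0^T\hat F(x_t)\,dt,\qquad e=\frac1T\sup_{\theta,\theta'}|M_T(\theta)-M_T(\theta')| .
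$$

Average the first bound of Lemma 1 over time, with $Z_0\sim\mu$. The ergodic theorem and Fatou's lemma give

$$\mu^\epsilon(|g|)\le C\|g\|_\mu.\tag{13}$$

In particular $H\to\mu^\epsilon(\hat F)\le C$ almost surely.

We next show that $I_T=\int_0^T\hat F(x_t)^2dt$ is $o(T^2)$ almost surely. Put $Y_n=(I_{n+1}-I_n)^{1/2}$, and let $\nu$ be as in Lemma 2. By (7) and Gronwall's inequality, $\nu P_t\le e^{C\epsilon t}\nu$. So $z\mapsto\mathbb E_zY_0$ is in $L^2(\mu)$, and by (13), $Y_0$ is integrable for the stationary process. By Birkhoff's theorem the averages of $(Y_n)$ converge, so $Y_n=o(n)$ and $\sum_{j<n}Y_j^2=o(n^2)$. This almost sure statement transfers to every initial law with a density.

Finally, fix $\eta>0$ and let $\tau=T\wedge\inf\{t:I_t\ge\eta^2T^2\}$. Then $\mathbb P(\tau<T)\to0$. For $p\ge2$, the Burkholder–Davis–Gundy inequality gives

$$
\|M_\tau(\theta)-M_\tau(\theta')\|_p\le C_p\,\eta T\,|\theta-\theta'|^s .
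$$

Kolmogorov's criterion [12, §2.2] states that a process on a compact subset of $\mathbb R^k$, whose $L^p$ increments are at most $D|\theta-\theta'|^s$ with $ps>k$, has a continuous version whose oscillation has $L^p$ norm at most $CD$. As usual, the likelihood is taken in this continuous version. Thus $\|e\,1_{\{\tau=T\}}\|_p\le C\eta$. Since $\eta$ is arbitrary, $e\to0$ in probability as $T\to\infty$, and Lemma 3 applies. ∎

## 7. Two examples

Both examples are on the two-dimensional torus. They are uniformly elliptic, and their invariant densities are explicit and bounded above and below uniformly in $\epsilon$, so the uniform Poincaré inequality holds.

**The bias moves the maximizer.** Let $w=2+\cos x$ and

$$
dx=(\epsilon^{-1}w\cos y-w'/w)\,dt+\sqrt2\,dU,\qquad dy=\sqrt2\,\epsilon^{-1}dV .
$$

Then $\Phi=w\cos y$, $a=2+w^2$, $F=ww'/2-w'/w$, and $\mu^\epsilon=\mu\propto dx\,dy/w$. Take $F_\theta=F+\theta a\sin x$. The function $\ell$ is a strictly concave quadratic with its maximum at $\theta_0=0$. By (2) and (9), $E_\infty$ is affine in $\theta$ with slope $\frac12\pi(w^2\cos x)>0$. Hence $\ell+E_\infty$ is not maximized at $\theta_0$.

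**The limit $\epsilon\to0$ in (d) is necessary.** Put $r=x-y$ and consider the averaging problem

$$
\begin{aligned}
dx&=2(\cos r-\sin r-1)\,dt+\sqrt{2(2+\cos r+\sin r)}\,dU,\\
dy&=\epsilon^{-2}dt+\sqrt2\,\epsilon^{-1}dV .
\end{aligned}
$$

Here $\rho$ and $\pi$ are uniform, $F=-2$ and $a=4$. For $\psi=2+\cos r$, direct differentiation gives $L_0^*\psi+L_2^*1=0$ and $L_2^*\psi=0$. So $\mu^\epsilon$ has density proportional to $1+\epsilon^2\psi$.

Take $F_\theta=\theta\in[-3,-1]$, so that $\theta_0=-2$. All hypotheses of [1, Theorem 3.12] hold. The estimator is the projection of $(x_T-x_0)/T$ onto $[-3,-1]$, and it converges to

$$
\mu^\epsilon(f_1)=-2+\frac{\epsilon^2}{1+2\epsilon^2}\ne\theta_0 .
$$
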